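# Tube representations for categorical symmetries in all dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bartsch, Bullimore and Grigoletto proposed that twisted sector operators transform in representations of higher tube algebras, and that these representations are the topological defects of the sandwich construction. We prove this proposal and extend it. In three dimensions we establish both conjectured equivalences for every spherical fusion 2-category. In general we construct the tube category of every linking sphere, without a pivotal structure and allowing boundaries and junctions, and identify its representations with a hom-category of the Drinfeld center. Above three dimensions this uses the condensation framework of Gaiotto and Johnson-Freyd. We give a finite formula for tube morphisms, which corrects two earlier formulas, and show that the tube algebra of local operators is a Hecke algebra of finite groups whenever $D\geq3$. For local operators we also treat infinite and non-semi-simple symmetries, in every dimension $D\geq3$ and without condensation theory.

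## 1 Introduction

The finite symmetries of a quantum field theory in $D$ dimensions form a fusion $(D-1)$-category $\mathsf C$ of topological defects [2, 3, 4]. These defects act on other operators by surrounding them. In general they mix genuine operators with twisted sector operators, which sit at the ends of symmetry defects.

There are two candidate descriptions of the resulting multiplets. One uses representations of an algebra built from the surrounding defects. The other uses topological defects of a bulk theory in one dimension higher. This paper shows that the two agree.

### 1.1 Background

#### 1.1.1 Two dimensions

For a spherical fusion category $\mathsf C$, twisted sector local operators transform in representations of the tube algebra [5]. These representations form the Drinfeld center $\mathcal Z(\mathsf C)$ [6]. One explanation is that forgetting the half-braiding has an adjoint, which is given by a coend over $\mathsf C$ [7]. Versions for boundaries and interfaces are developed in [8].

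#### 1.1.2 Higher dimensions

Let $n=D-d$. Operators of dimension $n-1$ are linked by $S^d$, and their twisted sectors are the objects of $\Omega^{d-1}\mathsf C$. Bartsch, Bullimore and Grigoletto [1] proposed a tube $n$-category satisfying

$$[\mathsf T_{S^d}\mathsf C,\,n\mathsf{Vec}]\;\simeq\;\Omega^{d-1}\mathcal Z(\mathsf C).\tag{1.1}$$

For $D=3$ they describe the tube categories and attach a representation to each bulk defect, but leave the equivalences as conjectures. For $D\geq4$ they give only an outline. The same classification of charges was proposed from the bulk side in [9].

The closest results we know are the following.

- The case $\mathsf C=2\mathsf{Vec}^\pi_G$ is treated in [10, 11].
- Green et al. [12] obtain the Müger center of a unitary braided fusion category $\mathsf B$ from an algebra on the sphere. This is the case $\mathsf C=\mathrm{Mod}(\mathsf B)$, $d=2$.
- Décoppet [13] proves that the center of a fusion 2-category is finite semi-simple and Morita invariant.
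- Bartsch [14] gives a physical argument for local operators with unitary symmetry. It takes the invertibility of higher $S$-matrices as input.
- Putrov and Radhakrishnan [15] argue that the action on local operators in $D=3,4$ factors into a group action and a gauging interface.
- The higher-dimensional analogue of (1.1) for strip algebras is assumed in [16].

### 1.2 Summary

#### 1.2.1 Sandwich construction

Theorem 1 proves (1.1) for every $D$ and $d$. It needs no pivotal structure, and it applies to every hom-category in the center of every finite semi-simple bimodule over $\mathsf C$. Theorems 3 and 4 identify our tube categories with those of [1] in three dimensions. This proves

$$[\mathsf T_{S^2}\mathsf C,\mathsf{Vec}]\simeq\Omega\mathcal Z(\mathsf C),\qquad [\mathsf T_{S^1}\mathsf C,2\mathsf{Vec}]\simeq\mathcal Z(\mathsf C)\tag{1.2}$$

for every spherical fusion 2-category.

The method follows the coend description of the center [7] and Beck–Chevalley descent [17]. The additional step is the elementary observation that the Beck–Chevalley condition passes to hom-categories when morphisms have adjoints. A single square of module categories then controls all linking spheres.

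#### 1.2.2 Higher tube algebras

Theorem 2 computes tube morphisms as a finite sum over the connected components of $\mathsf C$. For $d\geq2$ it reads

$$\mathrm{Hom}_{\mathsf T}(\mu,\nu)\;\simeq\bigoplus_{[S]\in\pi_0(\mathsf C)}\mathrm{Hom}_{\Omega^{d-2}\mathcal Z(\mathrm{End}(S))}(S\otimes\mu,\;\nu\otimes S).\tag{1.3}$$

The Drinfeld center on the right is essential. The simplified formulas in [1, §3.3.1 and §4.2.1] omit it, and we give a counterexample to both.

#### 1.2.3 Local operators

For local operators in $D\geq3$, Theorem 5 gives generators and relations for the tube category of any monoidal $(D-1)$-category with duals and adjoints. It classifies the representations without assuming finiteness. For fusion symmetries, Theorem 6 shows that the tube algebra depends only on a pair of finite groups $H\subset G$:

$$\mathcal A_{S^{D-1}}(\mathsf C)\;\cong\;\mathrm{End}_G\Big(\mathrm{Ind}_H^G\bigoplus_{\mu\in\mathrm{Irr}(H)}\mu\Big).\tag{1.4}$$

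#### 1.2.4 Scope

All results for $D\leq3$, and Theorem 5 for all $D\geq3$, are unconditional. The other results for $D\geq4$ use the standard theory of fusion higher categories [3, 4, 18]. That theory rests on assumptions about colimits of weak $n$-categories stated in [3], and section 2.1 lists what we take from it.

Two structures are left undefined in [1]: the tensor product of tube representations, and the precise relations in the tube 2-category. We specify them in sections 2.4 and 4.1.

### 1.3 Outline

| Section | $D$ | Operators | Tube representations |
|---|---|---|---|
| 2 | any | any dimension, with boundaries and junctions | hom-categories of $\mathcal Z(\mathsf M)$ |
| 3 | 3 | local | $\Omega\mathcal Z(\mathsf C)$ |
| 4 | 3 | lines | $\mathcal Z(\mathsf C)$ |
| 5 | $\geq3$ | local, possibly infinite symmetry | $\Omega^{D-2}\mathcal Z(\mathsf C)$ |

Appendix A proves the lemma on adjoints that is used throughout.

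## 2 General dimensions

We consider a theory in $D=N+1\geq2$ dimensions with multi-fusion $N$-category symmetry $\mathsf C$. We define its tube categories and classify their representations.

### 2.1 Fusion $N$-category symmetry

All categories and functors are $\mathbb C$-linear. A higher category *has adjoints* if every morphism below the top degree has both adjoints. We write $f^R$ for a right adjoint. Two morphisms that correspond under an adjunction are called *adjunct*.

Karoubi completion includes direct sums, and $\Sigma$ denotes delooping followed by Karoubi completion. Finite semi-simple $n$-categories are the objects of $(n+1)\mathsf{Vec}$, called separable in [18]. That $\mathsf C$ is multi-fusion means that $\Sigma\mathsf C$ is finite semi-simple. We use three facts.

- **(F1)** Finite semi-simple $n$-categories have adjoints, and functors between them have both adjoints. Their hom-categories, opposites, Deligne products and functor categories are finite semi-simple. The Yoneda functor $\mathsf A^{\rm op}\to[\mathsf A,n\mathsf{Vec}]$ is an equivalence.
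- **(F2)** Such a category decomposes as $\mathsf A\simeq\bigoplus_{[S]\in\pi_0(\mathsf A)}\Sigma\,\mathrm{End}(S)$. If every non-zero object has a non-zero morphism to an object of a full subcategory $\mathsf A_0$, then $\mathsf A$ is the Karoubi completion of $\mathsf A_0$. In particular, $\mathsf A$ and $\mathsf A_0$ have the same functors to any finite semi-simple category.
- **(F3)** Objects of $\mathsf C$ have duals. Finite semi-simple $\mathsf C$-bimodules form an $(N+1)$-category $\mathsf{Bimod}(\mathsf C)$ with adjoints and with finite semi-simple hom-categories.

For $N=1$ these are classical [19]. For $N=2$ they hold for all multi-fusion 2-categories in the sense of Douglas and Reutter [2, 13, 20]. For $N\geq3$ they belong to the theory of [3, 4, 18].

The center of a bimodule $\mathsf M$ is $\mathcal Z(\mathsf M)=\mathrm{Fun}_{\mathsf C|\mathsf C}(\mathsf C,\mathsf M)$. Equivalently, it is the limit of the bar complex $\mathrm{Fun}(\mathsf C^{\boxtimes\bullet},\mathsf M)$.

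### 2.2 Twisted sector operators

Fix $\mathsf M\in\mathsf{Bimod}(\mathsf C)$ and $1\leq d\leq N$, and put $n=D-d$. If $d\geq2$, also fix a pair $\partial$ of parallel $(d-2)$-morphisms of $\mathcal Z(\mathsf M)$. For an $N$-category $\mathsf A$ receiving a functor from $\mathcal Z(\mathsf M)$, let $\mathsf A_\partial$ be the hom $n$-category between the images of this pair. If $d=1$, put $\mathsf A_\partial=\mathsf A$.

We need three finite semi-simple $n$-categories:

$$\mathsf K=\mathsf M_\partial,\qquad \mathsf Z=\mathcal Z(\mathsf M)_\partial,\qquad \mathsf L=\mathrm{Fun}(\mathsf C,\mathsf M)_\partial.\tag{2.1}$$

Objects of $\mathsf K$ are the twisted sectors. The *standard case* is $\mathsf M=\mathsf C$ with $\partial$ given by identities on the unit. Then $\mathsf K=\Omega^{d-1}\mathsf C$ and $\mathsf Z=\Omega^{d-1}\mathcal Z(\mathsf C)$.

#### 2.2.1 Natural families

A defect $B\in\mathsf C$ can be placed on either side of a twisted sector $\mu$. This gives functors

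$$\ell_B\mu=\mu\otimes B,\qquad r_B\mu=B\otimes\mu,$$

where $B$ stands for its iterated identity. The half-braidings of $\partial$ identify their targets, which we call $\mathsf K_B$. As $B$ varies we obtain functors $\ell,r:\mathsf K\to\mathsf L$. A morphism $\ell\nu\to r\mu$ is a family of morphisms $\nu\otimes B\to B\otimes\mu$ that is natural in $B$.

An object $z\in\mathsf Z$ consists of an object $U\in\mathsf K$ and a *half-braiding*. This is an invertible natural family $\theta:\ell U\to rU$ with equivalences

$$\theta_{A\otimes B}\simeq(A\otimes\theta_B)\circ(\theta_A\otimes B),\qquad\theta_{\mathbf 1}\simeq\mathrm{id},\tag{2.2}$$

that are coherent as prescribed by the bar complex. The forgetful functor $F:\mathsf Z\to\mathsf K$ reflects equivalences and is injective on morphisms of top degree. We denote its right adjoint by $I$.

#### 2.2.2 Wrapping action

Put $W_B=\ell_B^R\,r_B$, so that

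$$\mathrm{Hom}(\nu,W_B\mu)\simeq\mathrm{Hom}(\nu\otimes B,B\otimes\mu).\tag{2.3}$$

Let $e_B:W_B\mu\otimes B\to B\otimes\mu$ be the counit. For $d=1$ we have $W_BX=B\otimes X\otimes B^*$. For $d=2$, the object $W_B\mu$ is $\mu$ enclosed in a thin cylinder of $B$. A morphism $\Psi:W_B\mu\to\nu$ specifies how a linking defect $B$ turns the sector $\mu$ into $\nu$.

The concatenation $(A\otimes e_B)\circ(e_A\otimes B)$ is adjunct to a map

$$c:\;W_AW_B\longrightarrow W_{A\otimes B}.\tag{2.4}$$

This map is an equivalence by appendix A.3, and we usually suppress it. If $t_B:U\to W_BU$ is adjunct to $\theta_B$, then (2.2) becomes

$$t_{A\otimes B}\simeq W_A(t_B)\circ t_A,\qquad t_{\mathbf 1}\simeq\mathrm{id}.\tag{2.5}$$

### 2.3 Tube representations

#### 2.3.1 Tube category

Put $W=\ell^Rr$, so that

$$\mathrm{Hom}_{\mathsf K}(\nu,W\mu)\simeq\mathrm{Hom}_{\mathsf L}(\ell\nu,r\mu).\tag{2.6}$$

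Thus $W\mu$ is the universal object with maps $\pi_B:W\mu\to W_B\mu$ that are natural in $B$. Naturality expresses the freedom to slide smaller defects around the linking sphere.

Following the outline in [1], the tube category $\mathsf T$ should have the following description.

- Its objects are those of $\mathsf K$.
- Its morphisms are $\mathrm{Hom}_{\mathsf T}(\mu,\nu)=\mathrm{Hom}_{\mathsf K}(W\mu,\nu)$. A pair $(B,\Psi)$ with $\Psi:W_B\mu\to\nu$ defines a morphism $[B,\Psi]=\Psi\circ\pi_B$.
- The identity is $[\mathbf 1,\mathrm{id}]$, and composition is

$$[A,\Phi]\circ[B,\Psi]\simeq[A\otimes B,\;\Phi\circ W_A(\Psi)].\tag{2.7}$$

For $n>1$ we must say what it means for (2.7) to hold coherently. A comonad structure $(\Delta,\epsilon)$ on $W$ defines a composition $\phi\circ W(\psi)\circ\Delta$ on these morphisms, giving the co-Kleisli category. It comes with a functor $U:\mathsf T\to\mathsf K$, where $U\mu=W\mu$ and $U\phi=W(\phi)\circ\Delta$. By (2.6), the map $\Delta:U\to WU$ is a natural family $\theta:\ell U\to rU$, with components $t_B=\pi_B\circ\Delta$.

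The left side of (2.7) is then $\Phi\circ W_A(\Psi)\circ W_A(\pi_B)\circ t_A$. So (2.7) says that $W_A(\pi_B)\circ t_A\simeq\pi_{A\otimes B}$. Precomposing with $\Delta$ gives (2.5), and postcomposing (2.5) with $W_{A\otimes B}(\epsilon)$ gives the condition back. The composition law is therefore the multiplicativity of $\theta$.

**Definition.** A *tube category* is the co-Kleisli category of a comonad structure on $W$, together with coherence data making $\theta$ a half-braiding on the functor $U$.

#### 2.3.2 Tube algebra

As in [1], the tube algebra is

$$\mathcal A=\mathrm{End}_{\mathsf T}\Big(\bigoplus_{[\sigma]\in\pi_0(\mathsf K)}\sigma\Big).$$

In the standard case we write $\mathsf T_{S^d}\mathsf C$ and $\mathcal A_{S^d}(\mathsf C)$.

### 2.4 Sandwich construction

**Theorem 1.** *A tube category $\mathsf T$ exists and is unique up to equivalence. Its Karoubi completion is $\mathsf Z$. There is an equivalence*

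$$\mathsf Z^{\rm op}\;\simeq\;[\mathsf T,n\mathsf{Vec}]\;\simeq\;n\mathsf{Rep}(\mathcal A),$$

*which sends $z=(U,\theta)$ to the representation*

$$\mathcal F_z(\mu)=\mathrm{Hom}_{\mathsf K}(U,\mu),\qquad\mathcal F_z[B,\Psi](O)=\Psi\circ W_B(O)\circ t_B.\tag{2.8}$$

*The tube algebra is a multi-fusion $(n-1)$-category. For $n=1$ this means a finite-dimensional semi-simple algebra.*

*Proof.* Appendix A.2 provides an equivalence $\beta:FI\to W$ with the following property. If $O:Fz\to\mu$ has adjunct $\bar O:z\to I\mu$, then

$$\beta\circ F(\bar O)\ \text{ is adjunct to the family }\ r(O)\circ\theta.\tag{2.9}$$

*Existence.* Transport the comonad structure of $FI$ along $\beta$. The co-Kleisli category has morphisms $\mathrm{Hom}(FI\mu,\nu)\simeq\mathrm{Hom}_{\mathsf Z}(I\mu,I\nu)$. It is thus equivalent to the full subcategory of $\mathsf Z$ on the objects $I\mu$, and $U$ is the restriction of $F$. Hence $U$ carries a half-braiding. Taking $z=I\mu$ and $O=\mathrm{id}$ in (2.9) shows that this half-braiding is the family determined by $\Delta$.

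*Uniqueness.* Let $\mathsf T$ be any tube category. Its half-braiding lifts $U$ to a functor $\tilde U:\mathsf T\to\mathsf Z$. Let $\bar\epsilon:\tilde U\mu\to I\mu$ be adjunct to $\epsilon:W\mu\to\mu$. By (2.9),

$$\beta\circ F(\bar\epsilon)\simeq W(\epsilon)\circ\Delta\simeq\mathrm{id}.$$

Since $F$ reflects equivalences, $\bar\epsilon$ is an equivalence. The composite

$$\mathrm{Hom}_{\mathsf T}(\mu,\nu)\to\mathrm{Hom}_{\mathsf Z}(\tilde U\mu,\tilde U\nu)\simeq\mathrm{Hom}_{\mathsf Z}(\tilde U\mu,I\nu)\simeq\mathrm{Hom}_{\mathsf K}(W\mu,\nu)$$

sends $\phi$ to $\epsilon\circ W(\phi)\circ\Delta\simeq\phi$. So $\tilde U$ is fully faithful, and its image consists of the objects $I\mu$.

*Representations.* Let $z\neq0$. Then $Fz\neq0$, because $F$ is injective in top degree. Hence $Fz$ has a non-zero morphism to some representative $\sigma$ of $\pi_0(\mathsf K)$, and $z$ has a non-zero morphism to $I\sigma$. By (F2), $\mathsf Z$ is the Karoubi completion both of $\mathsf T$ and of the single object $I(\bigoplus\sigma)$. In particular $\Sigma\mathcal A\simeq\mathsf Z$, so $\mathcal A$ is multi-fusion.

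By (F1) and (F2), representations of $\mathsf T$ and of $\mathcal A$ both form $[\mathsf Z,n\mathsf{Vec}]\simeq\mathsf Z^{\rm op}$. The object $z$ corresponds to $\mathrm{Hom}(z,I-)\simeq\mathrm{Hom}(Fz,-)$. A morphism $[B,\Psi]$ sends $O$ to $\Psi\circ\pi_B\circ\beta\circ F(\bar O)$, which is (2.8) by (2.9). ∎

In the standard case, composing with $z\mapsto z^*$ removes the opposite and gives (1.1).

We define the braided tensor product of tube representations through this equivalence. It can be expressed in terms of the tube action, as follows.

- On $\mathsf K$, the functor $\mathcal F_{z\otimes z'}$ is the Day convolution of $\mathcal F_z$ and $\mathcal F_{z'}$, since both are corepresented by $U\otimes U'$.
- A defect $B$ acts by $t_B\otimes t'_B$, followed by the map $W_BU\otimes W_BU'\to W_B(U\otimes U')$ built from the two counits. This map merges two wrappings into one.
- The braiding is inherited from $\mathsf K$ when $d\geq2$. When $d=1$ it is given by $\theta_{U'}$, that is, by the tube action of $U'$.

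We next make the morphisms explicit. For a simple object $S\in\mathsf C$, let $\mathsf E_S=\mathrm{End}(S)$. Let $\mathsf L_S=\mathrm{Fun}(\mathrm B\mathsf E_S,\mathsf M)_\partial$, where $\mathrm B\mathsf E_S\subset\mathsf C$ is the full subcategory on $S$. A morphism of $\mathsf L_S$ is an $\mathsf E_S$-equivariant morphism of $\mathsf K_S$.

**Theorem 2.** *The morphisms $[S,\Psi]$, with $S$ running over representatives of $\pi_0(\mathsf C)$, generate $\mathrm{Hom}_{\mathsf T}(\mu,\nu)$. They do so linearly if $n=1$, and under Karoubi completion if $n>1$. Moreover,*

$$\mathrm{Hom}_{\mathsf T}(\mu,\nu)\;\simeq\bigoplus_{[S]\in\pi_0(\mathsf C)}\mathrm{Hom}_{\mathsf L_S}(S\otimes\mu,\;\nu\otimes S).\tag{2.10}$$

*In the standard case with $d\geq2$, we have $\mathsf L_S\simeq\Omega^{d-2}\mathcal Z(\mathsf E_S)$.*

*Proof.* By (F2), $\mathsf L\simeq\bigoplus_S\mathsf L_S$. So a non-zero natural family has a non-zero component at some $S$.

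If $n=1$, it follows that $W\mu\to\bigoplus_SW_S\mu$ is a monomorphism. It splits, so the $[S,\Psi]$ span.

If $n>1$, let $\phi:W\mu\to\nu$ be non-zero, with left adjoint $\phi^L$. Choose $S$ with $\pi_S\phi^L\neq0$ and put $\Psi=(\pi_S\phi^L)^R$. The unit $\mathrm{id}\to\Psi\pi_S\phi^L$ is non-zero and corresponds to a morphism $\phi\to[S,\Psi]$. Generation follows from (F2).

In a finite semi-simple $n$-category, $\mathrm{Hom}(a,b)$ is dual to $\mathrm{Hom}(b,a)$. For $n=1$ this is the trace pairing. For $n>1$ the dual is the opposite category, and the equivalence takes adjoints. Applying this in $\mathsf K$ and in $\mathsf L$ gives

$$\mathrm{Hom}(W\mu,\nu)\simeq\mathrm{Hom}(\nu,W\mu)^\vee\simeq\mathrm{Hom}_{\mathsf L}(\ell\nu,r\mu)^\vee\simeq\mathrm{Hom}_{\mathsf L}(r\mu,\ell\nu),$$

which is (2.10). Finally, the endomorphisms of the fully faithful inclusion $\mathrm B\mathsf E_S\to\mathsf C$ form $\mathcal Z(\mathsf E_S)$. ∎

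### 2.5 Example: junctions and boundaries

Take $D=3$, $d=2$, $\mathsf M=\mathsf C$ and $\partial=(z,z')$. Then $\mathsf Z=\mathrm{Hom}_{\mathcal Z(\mathsf C)}(z,z')$ describes the junction operators between two multiplets of lines [1, §4.4]. Theorem 1 shows that they transform in modules over an ordinary semi-simple algebra.

Next let $\mathsf P$ be a finite semi-simple $\mathsf C$-module describing boundary conditions, and take $\mathsf M=\mathrm{Fun}(\mathsf P,\mathsf P)$. Then $\mathcal Z(\mathsf M)$ is the dual category $\mathrm{Fun}_{\mathsf C}(\mathsf P,\mathsf P)$. For $d=1$ the algebra $\mathcal A$ is a higher strip algebra, and Theorem 1 gives the relation assumed in [16]. Larger $d$ covers boundary operators of smaller dimension.

## 3 Three dimensions: local operators

Let $\mathsf C$ be a spherical fusion 2-category, and take the standard case with $d=2$. We show that the category defined in [1, §3.3] is our tube category.

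### 3.1 Tube category

We use the following properties of the spherical structure [2, §2.3]. Every 2-endomorphism $\xi$ has a scalar trace $\mathrm{Tr}(\xi)$. The trace is cyclic, and it is unchanged by a left or right partial trace over a 1-morphism. It pairs opposite spaces of 2-morphisms non-degenerately.

Closing $B$ on the right into a sphere defines a map

$$E_B:\mathrm{Hom}(f\otimes B,\,g\otimes B)\to\mathrm{Hom}(f,g)$$

for parallel 1-morphisms $f,g$. Isotopy invariance of the graphical calculus [2, 21] gives

$$\begin{aligned}E_B\big((\alpha\otimes B)\,\xi\,(\alpha'\otimes B)\big)&=\alpha\,E_B(\xi)\,\alpha', & E_B(A\otimes\xi)&=A\otimes E_B(\xi),\\ E_{A\otimes B}&=E_AE_B, & \mathrm{Tr}\,E_B(\xi)&=\mathrm{Tr}\,\xi.\end{aligned}\tag{3.1}$$

The category of [1], which we call $\mathsf T'$, has the following description.

- Its objects are lines $\mu\in\Omega\mathsf C$.
- Its morphisms are spanned by pairs $(B,\Psi)$, linear in $\Psi:B\otimes\mu\Rightarrow\nu\otimes B$, modulo the relations below.
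- Composition is $(A,\Phi)\circ(B,\Psi)=(A\otimes B,\Phi\star\Psi)$, where $\Phi\star\Psi=(\Phi\otimes B)(A\otimes\Psi)$.

For the relations, take $\gamma:A\to B$ with interchangers

$$u:\gamma\circ r_A\mu\Rightarrow r_B\mu\circ\gamma,\qquad v:\gamma\circ\ell_A\nu\Rightarrow\ell_B\nu\circ\gamma,$$

and any $\Xi:\gamma\circ r_A\mu\Rightarrow\ell_B\nu\circ\gamma$. Let $\Phi$ and $\Psi$ be the partial traces over $\gamma$ of $v^{-1}\Xi$ and $\Xi u^{-1}$. Then $(A,\Phi)\sim(B,\Psi)$.

### 3.2 Sandwich construction

**Theorem 3.** *The category $\mathsf T'$ is isomorphic to $\mathsf T_{S^2}\mathsf C$. The assignment $z\mapsto\mathcal F_z$ of [1, §3.4] is an equivalence $(\Omega\mathcal Z(\mathsf C))^{\rm op}\simeq[\mathsf T',\mathsf{Vec}]$.*

*Proof.* By non-degeneracy, a linear functional on pairs has the form $(B,\Psi)\mapsto\mathrm{Tr}(\theta_B\Psi)$ for a unique family $\theta_B:\nu\otimes B\Rightarrow B\otimes\mu$. On the two sides of a relation it takes the values

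$$\mathrm{Tr}\big((\gamma\circ\theta_A)\,v^{-1}\,\Xi\big)\qquad\text{and}\qquad\mathrm{Tr}\big(u^{-1}\,(\theta_B\circ\gamma)\,\Xi\big).$$

These agree for all $\Xi$ exactly when $u\,(\gamma\circ\theta_A)=(\theta_B\circ\gamma)\,v$. This is the naturality of $\theta$. Hence

$$\mathrm{Hom}_{\mathsf T'}(\mu,\nu)^*\cong\mathrm{Hom}_{\mathsf L}(\ell\nu,r\mu)\cong\mathrm{Hom}(\nu,W\mu).\tag{3.2}$$

Put $\Psi^\flat=E_B(\Psi e_B):W_B\mu\to\nu$. If $t:\nu\to W\mu$ corresponds to $\theta$, then $\theta_B=e_B(\pi_Bt\otimes B)$. So (3.1) gives

$$\mathrm{Tr}(\Psi^\flat\pi_B\,t)=\mathrm{Tr}(\Psi\theta_B).$$

The map $(B,\Psi)\mapsto[B,\Psi^\flat]$ is therefore the transpose of (3.2). It is a well-defined isomorphism onto $\mathrm{Hom}(W\mu,\nu)$.

It also preserves identities and composition. Using (3.1) and the naturality of $e_A$,

$$\begin{aligned}(\Phi\star\Psi)^\flat\circ c&=E_AE_B\big((\Phi\otimes B)\,(A\otimes\Psi e_B)\,(e_A\otimes B)\big)\\&=E_A\big(\Phi\,(A\otimes\Psi^\flat)\,e_A\big)\\&=\Phi^\flat\circ W_A(\Psi^\flat),\end{aligned}$$

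in agreement with (2.7).

Finally, the action (2.8) becomes $O\mapsto E_B\big(\Psi\,(B\otimes O)\,\theta_B\big)$. This is the sphere of $B$ surrounding $O$ that defines $\mathcal F_z$ in [1]. Theorem 1 now applies. ∎

### 3.3 Example: braiding lines

Let $\mathsf C=\mathrm{Mod}(\mathsf B)$ for a ribbon fusion category $\mathsf B$. There is one component, so Theorem 2 gives

$$\mathrm{Hom}_{\mathsf T}(\mu,\nu)\cong\mathrm{Hom}_{\mathcal Z(\mathsf B)}(\mu_+,\nu_-),$$

where the signs denote the two embeddings of $\mathsf B$ in its center. For simple lines this is $\mathbb C$ if $\mu\cong\nu$ lies in the Müger center, and zero otherwise. This agrees with [12].

The formula in [1, §3.3.1] instead uses all 2-morphisms $S\otimes\mu\Rightarrow\nu\otimes S$. Take $\mathsf B$ to be the semion category, for which $\mathbf 1$ is the only simple object of $\mathsf C$. Let $\mu=\nu$ be the semion. That formula gives $\mathbb C$, whereas the morphism space is zero. Indeed, sliding a semion loop around the sphere identifies $(\mathbf 1,\mathrm{id})$ with its negative.

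## 4 Three dimensions: line operators

We now take the standard case with $D=3$ and $d=1$.

### 4.1 Tube 2-category

In [1, §4.2], a 1-morphism $X\to Y$ is built from pairs $(B,\psi)$ with $\psi:B\otimes X\to Y\otimes B$. For $\gamma:A\to B$ and $\eta:B\otimes X\to Y\otimes A$, the pair $(A,\eta\circ(\gamma\otimes X))$ is identified with $(B,(Y\otimes\gamma)\circ\eta)$.

We impose these identifications as coherent natural isomorphisms, and we split idempotents, as semi-simplicity requires. In other words, we take the bicategorical coend

$$\mathrm{Hom}_{\mathsf T'}(X,Y)=\int^{B\in\mathsf C}\mathrm{Hom}(B\otimes X,\,Y\otimes B)\tag{4.1}$$

in Karoubi complete linear categories. Composition sends $(A,\varphi)$ and $(B,\psi)$ to $\big(A\otimes B,(\varphi\otimes B)\circ(A\otimes\psi)\big)$, with associator induced from $\mathsf C$.

The linking 2-morphisms $[\delta,\Theta]$ of [1] are present in (4.1). To obtain one, insert the unit of $\delta\dashv\delta^R$, apply $\Theta$, slide $\delta^R$ around the cylinder, and apply the counit.

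### 4.2 Sandwich construction

**Theorem 4.** *For a spherical fusion 2-category, $\mathsf T'\simeq\mathsf T_{S^1}\mathsf C$, and the assignment $z\mapsto\mathcal F_z$ of [1, §4.3] is an equivalence $\mathcal Z(\mathsf C)^{\rm op}\simeq[\mathsf T',2\mathsf{Vec}]$. The same holds for every multi-fusion 2-category if $Y\otimes B$ in (4.1) is replaced by $Y\otimes B^{**}$.*

*Proof.* A pivotal structure identifies $B^{**}$ with $B$ monoidally [21], so it suffices to prove the second statement. Bending $B$ gives an equivalence

$$\mathrm{Hom}(B\otimes X,\,Y\otimes B^{**})\simeq\mathrm{Hom}(W_BX,Y),\qquad\psi\mapsto\psi^\flat.$$

It takes the composition of pairs to $\varphi^\flat\circ W_A(\psi^\flat)$.

By (2.6), $WX$ is the end $\int_BW_BX$. By (F1), the weight $\mathrm{Hom}_{\mathsf C}$ is representable on $\mathsf C^{\rm op}\boxtimes\mathsf C$. Ends and coends over $\mathsf C$ are therefore given by evaluation at a fixed object, and every linear 2-functor preserves them. Applying this to $\mathrm{Hom}(-,Y)$ gives an equivalence

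$$\mathrm{Hom}_{\mathsf T'}(X,Y)\simeq\mathrm{Hom}(WX,Y),\qquad(B,\psi)\mapsto\psi^\flat\circ\pi_B.\tag{4.2}$$

For $z\in\mathcal Z(\mathsf C)$, the rule $O\mapsto\psi^\flat\circ W_B(O)\circ t_B$ defines the 2-representation $\mathcal F_z$ of $\mathsf T'$, as in [1, §4.3]. It descends to the coend because $t_B$ is natural in $B$. Its compositor is (2.5). Compatibility with the associator is the coherence axiom of the half-braiding for three objects.

This construction is natural in $z$, and $\mathcal F_z(X)\simeq\mathrm{Hom}(z,IX)$. The Yoneda lemma thus gives a 2-functor $J:\mathsf T'\to\mathcal Z(\mathsf C)$ with $JX=IX$.

The morphism $J(B,\psi)$ is adjunct to the result of acting on the counit $FIX\to X$. By (2.9), this result is $\psi^\flat\circ\pi_B\circ\beta$. So $J$ is fully faithful by (4.2). It identifies $\mathsf T'$ with the full subcategory on the objects $IX$, which is $\mathsf T_{S^1}\mathsf C$. Theorem 1 now applies. ∎

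The double dual is the framing correction familiar from fusion 1-categories [19].

For the morphisms, Theorem 2 gives

$$\mathrm{Hom}_{\mathsf T}(X,Y)\simeq\bigoplus_{[S]\in\pi_0(\mathsf C)}\mathcal Z_{\mathsf E_S}\big(\mathrm{Hom}(S\otimes X,\,Y\otimes S)\big),\tag{4.3}$$

where $\mathcal Z_{\mathsf E_S}$ is the center of an $\mathsf E_S$-bimodule category.

### 4.3 Example: braiding lines

For $\mathsf C=\mathrm{Mod}(\mathsf B)$, equation (4.3) shows that the category underlying $\mathcal A_{S^1}(\mathsf C)$ is $\mathcal Z(\mathsf B)$. For the semion category it has four simple objects, whereas the count proposed in [1, §4.2.1] gives two. That count enumerates generators, and these need not be simple.

As a check, let $\mathsf B$ be non-degenerate of rank $k$. Then $\mathcal Z(\mathsf C)=2\mathsf{Vec}$ and $I(\mathbf 1)$ has rank $k$. Theorem 1 gives $\mathcal A_{S^1}(\mathsf C)\simeq\mathrm{Mat}_k(\mathsf{Vec})$. This has $k^2$ simple objects, as does $\mathcal Z(\mathsf B)$.

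### 4.4 Example: bosonic symmetries

Let $\mathsf C$ be any fusion 2-category whose bulk lines are bosons, so that $\Omega\mathcal Z(\mathsf C)\simeq\mathsf{Rep}(G)$. By [13], $\mathsf C$ is Morita equivalent to the product of a strongly fusion 2-category and one with trivial center.

The first factor cannot contain a fermionic line, since by Theorem 6 below the bulk would then contain one. It is therefore $2\mathsf{Vec}_G^\pi$ for some 4-cocycle $\pi$ [22]. By [11] and Theorem 1,

$$\Sigma\mathcal A_{S^1}(\mathsf C)\simeq\mathcal Z(\mathsf C)\simeq\bigoplus_{[g]}2\mathsf{Rep}\big(C_G(g),\tau_g(\pi)\big),$$

where $\tau$ denotes transgression. Thus the tube 2-algebra has one indecomposable block for each conjugacy class of $G$. Every block is Morita equivalent to a pointed fusion category, even when the lines of $\mathsf C$ have irrational dimensions.

## 5 Higher dimensions: local operators

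We take the standard case with $D\geq3$ and $d=N$. Now $\mathsf K$, $\mathsf L$ and $\mathsf Z$ are ordinary categories.

### 5.1 Infinite symmetries

In this subsection $\mathsf C$ is any small linear monoidal $N$-category with duals and adjoints. We do not use (F1)–(F3). The functor $W$ need not exist, but each $W_B$ does, by appendix A.3.

For a 1-morphism $\gamma:A\to B$, let $\mathsf K_\gamma$ be $\mathrm{Hom}(A,B)$ if $N=2$, and the category of lines on $\gamma$ if $N>2$. Composition with $\gamma$ gives functors $\mathsf K_A\to\mathsf K_\gamma\leftarrow\mathsf K_B$, and hence $\ell_\gamma,r_\gamma:\mathsf K\to\mathsf K_\gamma$. Put $W_\gamma=\ell_\gamma^Rr_\gamma$. Through (2.3), composition with $\gamma$ induces maps

$$W_A\xrightarrow{\;a_\gamma\;}W_\gamma\xleftarrow{\;b_\gamma\;}W_B.$$

A family of top-degree morphisms is natural when it satisfies one equation for each $\gamma$. In terms of its adjuncts $t_B$, this equation is $a_\gamma t_A=b_\gamma t_B$.

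We define $\mathrm{Hom}_{\mathsf T}(\mu,\nu)$ to be the quotient of $\bigoplus_B\mathrm{Hom}(W_B\mu,\nu)$ by the relations

$$[A,\,\Xi\circ a_\gamma]=[B,\,\Xi\circ b_\gamma]\qquad\text{for all }\gamma\text{ and all }\Xi:W_\gamma\mu\to\nu.\tag{5.1}$$

**Theorem 5.** *The law (2.7) makes $\mathsf T$ a category. Formula (2.8) is an equivalence from $(\Omega^{D-2}\mathcal Z(\mathsf C))^{\rm op}$ to the category of linear representations of $\mathsf T$ whose restriction to $\mathsf K$ is corepresentable.*

If $\mathsf K$ is semi-simple with finite-dimensional morphism spaces, corepresentability means $\sum_\mu\dim\mathcal F(\mu)<\infty$, where $\mu$ runs over simple lines. The theorem then classifies all finite-dimensional multiplets.

*Proof.* By appendix A.3, the concatenation maps $W_{A'}W_\gamma\to W_{A'\otimes\gamma}$ and $W_\gamma W_{B'}\to W_{\gamma\otimes B'}$ are invertible. They commute with the maps $a$ and $b$, by functoriality of $\otimes$. Therefore

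$$\begin{aligned}{}[A',\Phi]\circ[A,\Xi a_\gamma]&=[A'\otimes A,\;\Phi\,W_{A'}(\Xi)\,a_{A'\otimes\gamma}],\\ [A,\Xi a_\gamma]\circ[B',\Psi]&=[A\otimes B',\;\Xi\,W_\gamma(\Psi)\,a_{\gamma\otimes B'}],\end{aligned}$$

and the same holds with $B$ and $b$ in place of $A$ and $a$. So composition respects (5.1). Concatenation is associative and unital up to the associator and unitors of $\mathsf C$. These drop out by (5.1), applied with $\gamma$ equal to each of them. Thus $\mathsf T$ is a category.

Suppose $\mathcal F|_{\mathsf K}=\mathrm{Hom}(U,-)$, and put $t_B=\mathcal F[B,\mathrm{id}](\mathrm{id}_U)$. For $O:U\to\mu$, the law (2.7) gives

$$[B,\Psi]\circ[\mathbf 1,O]=[\mathbf 1,\Psi\circ W_B(O)]\circ[B,\mathrm{id}].$$

Hence $\mathcal F$ is given by (2.8). Conversely, (2.8) respects (5.1) exactly when $t$ is natural. It respects composition and identities exactly when (2.5) holds. Both conditions are seen to be necessary by taking all free morphisms to be identities. Likewise, an intertwiner $\mathcal F\to\mathcal F'$ is a map $f:U'\to U$ with $W_B(f)\,t'_B=t_B\,f$.

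It remains to show that each $\theta_B$ is invertible. By naturality for $\mathrm{ev}:B^*\otimes B\to\mathbf 1$, the image in $\mathsf K_{\rm ev}$ of

$$\theta_{B^*\otimes B}=(B^*\otimes\theta_B)(\theta_{B^*}\otimes B)$$

agrees with that of $\theta_{\mathbf 1}$, so it is invertible. The functor $\mathsf K_B\to\mathsf K_{\rm ev}$ given by $f\mapsto\mathrm{ev}\circ(B^*\otimes f)$ is an equivalence. Hence $\theta_B$ is a split epimorphism. The same argument with $\mathrm{coev}:\mathbf 1\to B\otimes B^*$ shows that it is a split monomorphism. ∎

For multi-fusion $\mathsf C$ this is the tube category of section 2. Indeed, the dual of the quotient (5.1) is the space of natural families $\mathrm{Hom}(\nu,W\mu)$, and the composition laws agree on generators.

### 5.2 Tube algebra

Now let $\mathsf C$ be fusion. A simple line $\mu$ is *transparent* if its identity $\ell_{\mathbf 1}\mu\to r_{\mathbf 1}\mu$ is natural for all $\gamma\in\Omega\mathsf C$. This means that $\mu$ braids trivially with every genuine codimension-two defect. For $D=3$ it says that $\mu$ lies in the Müger center.

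We write $\mathsf{Rep}(G,\varepsilon)$ for the representations of a finite group $G$, with parity given by a central element $\varepsilon$ of order at most two.

**Theorem 6.** *There are finite groups $H\subset G$, and such an element $\varepsilon\in H$, with the following properties.*

1. *The bulk lines form $\mathsf{Rep}(G,\varepsilon)$ and the transparent lines form $\mathsf{Rep}(H,\varepsilon)$. The functor $F$ is restriction.*
2. *A simple line is non-zero in $\mathsf T$ if and only if it is transparent.*
3. *The tube algebra is the Hecke algebra (1.4). The irreducible representation labelled by $\rho\in\mathrm{Irr}(G)$ has $\mu$-twisted sector $\mathrm{Hom}_H(\rho,\mu)$.*

*Proof.* We first show that $\mu$ is transparent exactly when it is a summand of some $Fz$.

Suppose $i:\mu\to Fz$ and $p:Fz\to\mu$ satisfy $pi=\mathrm{id}$. Then $r(p)\,\theta\,\ell(i)$ is a natural family whose value at $\mathbf 1$ is the identity. So $\mu$ is transparent.

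Conversely, let $\mu$ be transparent. Its identity is a non-zero morphism $\ell\mu\to r\mu$ in the summand $\mathsf L_{\mathbf 1}$ of $\mathsf L$. Hence $\mathrm{Hom}(\mu,W\mu)\neq0$, and $W\mu\cong FI\mu$ contains $\mu$.

Being a summand of some $Fz$ is equivalent to $I\mu\neq0$. This proves part 2.

For $D\geq3$, the category $\mathsf Z$ is symmetric fusion and $F$ is a braided tensor functor. The summands of its image therefore form a symmetric fusion category. By Deligne's theorem [23], that category has a super fibre functor $\phi$. Let $H$ and $G$ be the tensor automorphism groups of $\phi$ and $\phi F$. The map $H\to G$ is injective, because every transparent line is a summand of some $Fz$. This proves part 1.

It follows that $I\mu=\mathrm{Ind}_H^G\mu$ for transparent $\mu$, and $I\mu=0$ for the other simple lines. By Theorem 1, $\mathcal A=\mathrm{End}_{\mathsf Z}(\bigoplus_\mu I\mu)$. Part 3 follows, using (2.8) for the twisted sectors. ∎

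In summary, the tube algebra of local operators depends only on the pair $H\subset G$. This gives an algebraic form of the picture in [15], including all twisted sectors and fermionic lines.

### 5.3 Example: Ising-like symmetry

If $H$ is abelian, then $\bigoplus_\mu\mu$ is its regular representation. Induction gives the regular representation of $G$, so $\mathcal A\cong\mathbb C[G]$, whether or not the symmetry is invertible.

The Ising-like symmetry of [1, §3.6] has $G=D_8$ and $H$ a non-normal subgroup of order two. Its tube algebra is therefore

$$\mathcal A_{S^2}(\mathsf C)\cong\mathbb C[D_8]\cong\mathbb C^4\oplus\mathrm{Mat}_2(\mathbb C).$$

This accounts for the eight generators and five irreducible representations found there. The two-dimensional representation restricts to the sum of both characters of $H$. It therefore contains one genuine operator and one twisted sector operator.

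## A Adjointable squares

Consider a square of functors commuting up to an equivalence $\theta:f'p\simeq qf$,

$$\begin{array}{ccc}\mathsf A&\xrightarrow{\;f\;}&\mathsf B\\ {\scriptstyle p}\downarrow&&\downarrow{\scriptstyle q}\\ \mathsf A'&\xrightarrow{\;f'\;}&\mathsf B'\end{array}$$

It is *adjointable*, or satisfies the Beck–Chevalley condition, if $f$ and $f'$ have right adjoints and the mate

$$\beta:\;pf^R\to f'^Rf'pf^R\simeq f'^Rqff^R\to f'^Rq$$

is an equivalence. Horizontal and vertical pastings of adjointable squares are adjointable.

If $g:fa\to y$ has adjunct $\bar g:a\to f^Ry$, the triangle identities show that

$$\beta_y\circ p(\bar g)\ \text{ is adjunct to }\ q(g)\circ\theta_a,\tag{A.1}$$

naturally in $g$.

### A.1 Passing to hom-categories

**Lemma.** *Suppose the square is adjointable and $\mathsf A$ is an $m$-category with adjoints, where $m\geq2$. Then for all $a,b\in\mathsf A$ the induced square of hom-categories, with top left corner $\mathsf A(a,b)$, is adjointable.*

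*Proof.* Let $\eta:b\to f^Rfb$ be the unit. The adjunctions, together with $\theta$ and the inverse of $\beta$, identify the two right-hand corners as

$$\mathsf B(fa,fb)\simeq\mathsf A(a,f^Rfb),$$

$$\mathsf B'(qfa,qfb)\simeq\mathsf A'(pa,f'^Rqfb)\simeq\mathsf A'(pa,pf^Rfb).$$

The top functor becomes $\eta\circ-$. By (A.1), the right-hand functor becomes $p$. By (A.1) for $g=\mathrm{id}_{fb}$, the bottom functor becomes $p(\eta)\circ-$. The square is thus equivalent to

$$\begin{array}{ccc}\mathsf A(a,b)&\xrightarrow{\;\eta\,\circ\,-\;}&\mathsf A(a,f^Rfb)\\ {\scriptstyle p}\downarrow&&\downarrow{\scriptstyle p}\\ \mathsf A'(pa,pb)&\xrightarrow{\;p(\eta)\,\circ\,-\;}&\mathsf A'(pa,pf^Rfb)\end{array}$$

filled by the compositor of $p$.

By hypothesis $\eta$ has a right adjoint $\eta^R$. Functors preserve adjunctions, so $p(\eta^R)$ is right adjoint to $p(\eta)$. The horizontal functors therefore have right adjoints $\eta^R\circ-$ and $p(\eta^R)\circ-$. The mate is the compositor $p(\eta^R\circ h)\simeq p(\eta^R)\circ p(h)$, which is invertible. ∎

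Since $\mathsf A(a,b)$ again has adjoints, the lemma can be iterated until the corners are 1-categories.

### A.2 The Drinfeld center

Start with the square of forgetful functors between categories of finite semi-simple modules,

$$\begin{array}{ccc}\mathsf{Bimod}(\mathsf C)&\longrightarrow&\mathsf{LMod}(\mathsf C)\\ \downarrow&&\downarrow\\ \mathsf{RMod}(\mathsf C)&\longrightarrow&(N+1)\mathsf{Vec}.\end{array}$$

Both horizontal functors forget the right action. Both have right adjoint $\mathsf P\mapsto\mathrm{Fun}(\mathsf C,\mathsf P)$, with right action through the argument and counit given by evaluation at $\mathbf 1$. This formula does not involve the left action, so the square is adjointable.

By (F3) we may apply the lemma to the objects $\mathsf C$ and $\mathsf M$. Left module functors $\mathsf C\to\mathsf M$ have the form $B\mapsto B\otimes X$, and right module functors have the form $B\mapsto X\otimes B$. The resulting adjointable square is therefore

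$$\begin{array}{ccc}\mathcal Z(\mathsf M)&\xrightarrow{\;F\;}&\mathsf M\\ {\scriptstyle F}\downarrow&&\downarrow{\scriptstyle r}\\ \mathsf M&\xrightarrow{\;\ell\;}&\mathrm{Fun}(\mathsf C,\mathsf M),\end{array}$$

filled by the half-braiding.

Apply the lemma $d-1$ more times, along the sources and targets of $\partial$. This gives the same square with corners $\mathsf Z$, $\mathsf K$, $\mathsf K$ and $\mathsf L$. Its mate is the required equivalence $\beta:FI\to\ell^Rr=W$, and (A.1) becomes (2.9).

### A.3 Concatenation

This argument uses only duals and adjoints. Consider the square on $\mathsf M$ with horizontal functors $-\otimes B$ and vertical functors $A\otimes-$. It is adjointable, because the right adjoint $-\otimes B^*$ commutes with $A\otimes-$.

By the lemma, the induced square with corners $\mathsf K$, $\mathsf K_B$, $\mathsf K_A$ and $\mathsf K_{A\otimes B}$ is adjointable. In particular $\ell_B^R$ exists. If $\beta$ is the mate of this square, then $c=\ell_A^R\,\beta\,r_B$. Hence (2.4) is an equivalence.

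For section 5.1, take $\mathsf M=\mathsf C$ and $\gamma:A\to B$. We need two further squares.

- The first has horizontal functors $\gamma\circ-:\mathrm{End}(A)\to\mathrm{Hom}(A,B)$ and $(A'\otimes\gamma)\circ-$, and vertical functors $A'\otimes-$. It is adjointable because $A'\otimes-$ preserves the adjunction $\gamma\dashv\gamma^R$.
- The second has horizontal functors $-\otimes B'$, defined on $\mathrm{End}(B)$ and on $\mathrm{Hom}(A,B)$. Its vertical functors are precomposition with $\gamma$ and with $\gamma\otimes B'$. After bending $B'$, both horizontal functors become postcomposition with $B\to B\otimes B'\otimes B'^*$. Postcomposition with the adjoint of this morphism commutes with precomposition, so the square is adjointable.

Apply the lemma $N-2$ times to each square. Paste the first horizontally to the square for $(A',A)$, and the second vertically to the square for $(B,B')$. This shows that $\ell_\gamma^R$ exists. As for $c$, the mates of the pasted squares give the concatenation maps $W_{A'}W_\gamma\to W_{A'\otimes\gamma}$ and $W_\gamma W_{B'}\to W_{\gamma\otimes B'}$. Both are therefore invertible.
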